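# Substitution in cyclic proofs: one cut suffices, and it cannot be avoided

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saotome and Nakazawa proved that the substitution rule can be eliminated from the cyclic system CLKID^ω when cut is available, and left the cut-free case open. We show that it cannot be eliminated from cut-free proofs, as Brotherston expected. In a sufficiently rich signature this failure occurs for every unbounded inductive definition. For linear Datalog definitions boundedness is the exact criterion, so eliminability is undecidable. We also sharpen the positive theorem. One additional cut, at the root and on a fixed sentence, removes all substitutions at polynomial cost, and its quantifier alternation is necessary. For quantifier-free sequents over structurally recursive definitions no cut is needed.

## 1. Introduction

CLKID^ω is the cyclic sequent calculus for first-order logic with inductive definitions [1, 2]. Its rule Subst infers Γθ ⊢ Δθ from Γ ⊢ Δ. We call a proof *pure* if it uses neither Cut nor Subst. We say that Subst is *eliminable without cut* if every sequent with a cut-free proof has a pure proof. In [3] this is called admissibility in the cut-free system.

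### Previous results

Cut is not eliminable from CLKID^ω (Oda, Brotherston and Tatsuta [4]). As reported in [3], Brotherston [1] asked whether Subst can be eliminated and suggested that it cannot, at least without cut. The best results I know are those of Saotome and Nakazawa [3].

- Subst can be eliminated if cuts may be added. Their construction inserts cuts on formulas ∃y(y = t), in general inside cycles. It then unfolds the proof to a depth for which they give an exponential bound.
- No cuts need be added if every substitution is *atomic*, that is, has only variables and constants as values.
- Elimination fails in a restricted calculus with a different left unfolding rule. Their counterexample does not work for CLKID^ω, and they leave the cut-free case open.

Brocci and Leigh [5] note that in their cyclic calculus CA, substitution is derivable from cut and the equality rules.

### New results

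The first theorem answers the open question.

**Theorem 1.** Consider the productions

N(0) ← ,  N(sx) ← N(x),  R(0,y) ← ,  R(sx,y) ← R(x,sy).

The sequent N(x) ⊢ R(x,y) has a cut-free proof but no pure proof.

The second strengthens the main theorem of [3] and gives a matching lower bound. Let η be the sentence ∀x∃y(y = x). Call a formula *alternation-free* if it is a Boolean combination of formulas ∃x̄ψ and ∀x̄ψ with ψ quantifier-free.

**Theorem 2.**

(a) Let π be a proof with n nodes and at most k ≥ 1 free variables per sequent. Its conclusion has a Subst-free proof with at most 6kn + 4 nodes. The cuts of this proof are those of π and one further cut, on η, which is at the root and lies on no cycle.

(b) Let N be the only inductive predicate. The sequent

∀y A(0,y), ∀x∀y(A(x,sy) → A(sx,y)), N(z) ⊢ A(z,y)

has a cut-free proof. It has no Subst-free proof in which all cut formulas are alternation-free and all cut formulas on cycles are quantifier-free.

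So Subst can be traded for existential cuts inside cycles, as in [3], or for one ∀∃ cut outside them. Cuts that avoid both features do not suffice.

The third theorem shows how general the failure is. A set Φ of productions is *bounded* if there is an n such that, in every structure, all its inductive predicates reach their fixed point in n stages. It is *linear Datalog* if it contains no function symbol of positive arity and each production has at most one inductive atom in its body. A signature is *rich* for Φ if it contains a function symbol of positive arity and, for each inductive predicate P, a separate ordinary predicate A_P of arity ar(P) + 1 that does not occur in Φ.

**Theorem 3.** Let the signature be rich for Φ.

(a) If Φ is unbounded, then Subst is not eliminable without cut.

(b) If Φ is linear Datalog, the following are equivalent:

1. Subst is eliminable without cut.
2. Φ is bounded.
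3. Every valid sequent has a pure proof.

(c) It is undecidable whether a given linear Datalog Φ has these properties. Even for those Φ that have them, the size of a smallest pure proof has no computable bound in terms of the sizes of Φ and of a given cut-free proof.

Finally, we extend the cut-free result of [3] to non-atomic substitutions. A production is *structural* if every argument of a body atom is a subterm of an argument of the head. The usual definitions of natural numbers, even and odd numbers, lists and trees are structural.

**Theorem 4.** A cut-free proof can be transformed into a pure proof of the same sequent in each of the following cases.

(a) The sequent is quantifier-free, and all productions used in right rules are structural.

(b) No non-atomic substitution lies on a cycle.

By Theorems 1 and 2(b), neither hypothesis of (a) can be dropped. By (b), the purely provable sequents are closed under substitution. So Subst is admissible in that weaker sense, although it is not eliminable.

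## 2. The calculus

We use the calculus of [2, 3, 4]. Fix a finite set Φ of productions P(t̄) ← B₁,…,B_r, where P is inductive and each B_i is an ordinary or inductive atom.

In a structure, put P⁰ = ∅. Let Pⁿ⁺¹ consist of the values of the heads of those production instances for P whose ordinary body atoms are true and whose inductive body atoms lie in stage n. A *standard* structure interprets P as ⋃ₙ Pⁿ. Validity and ⊨ refer to standard structures.

A sequent is a pair of finite sets of formulas, so a rule may retain its principal formula. We write E, S for the sequent S with E added to its antecedent. The rules are Axiom (Γ ∩ Δ ≠ ∅), weakening, Cut, Subst, the usual logical rules, and the following.

- **=R.** Infer Γ ⊢ t = t, Δ.
- **=L.** Infer Γ[t/x,u/y], t = u ⊢ Δ[t/x,u/y] from Γ[u/x,t/y] ⊢ Δ[u/x,t/y].
- **Right rule.** For a production as above, infer Γ ⊢ P(t̄)σ, Δ from the sequents Γ ⊢ B_iσ, Δ.
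- **Case.** Infer Γ, P(ū) ⊢ Δ from the sequents Γ, ū = t̄, B₁,…,B_r ⊢ Δ, one for each production for P. The variables of the production are renamed to distinct eigenvariables not free in the conclusion.

We always read rules from conclusion to premises. A *trace pair* (τ,τ′) consists of inductive atoms in the antecedents of a conclusion and of one of its premises, related as follows.

- For Subst, τ = τ′θ.
- For =L, τ = F[t/x,u/y] and τ′ = F[u/x,t/y].
- For the other rules, τ = τ′. For Case, τ may instead be the principal formula and τ′ one of the B_i. Such a pair *progresses*.

A *proof* is a finite rooted graph in which every node v carries a sequent S_v and a rule instance whose premises label the successors of v. Every infinite path must have a tail followed by a sequence of trace pairs that progresses infinitely often. This is the usual presentation with each bud identified with its companion. Provable sequents are valid [2].

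Variables and constants have depth 0. The *depth* of a proof is the largest depth of a term in its sequents.

## 3. One cut suffices

**Proof of Theorem 2(a).** We use the device of naming a term by a fresh variable, from [3, Lemma 1]. Using it twice removes the need to unfold the proof.

Suppose that the variable z does not occur in the term t. Then three inferences lead from η, S[t/z] to η, S:

1. ∀L on η adds ∃y(y = t).
2. ∃L replaces this formula by z = t. This is legal because z is not free in t or in S[t/z].
3. =L discards z = t and replaces the indicated occurrences of t by z.

For every inductive atom τ in the antecedent of S, a trace leads from τ[t/z] to τ.

Add η to every antecedent of π. All inferences remain correct because η is closed. Consider a Subst inference with premise η, S and conclusion η, Sθ. Let x₁,…,x_j be the free variables of S, and choose distinct fresh variables z₁,…,z_j. Then

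Sθ = S[z₁/x₁]⋯[z_j/x_j][x₁θ/z₁]⋯[x_jθ/z_j].

Each of these 2j substitutions has the form just treated. So the inference can be replaced by 6j ≤ 6k inferences, or by a trivial weakening if j = 0. The replacement preserves traces. We obtain a Subst-free proof of η, Γ ⊢ Δ, where Γ ⊢ Δ is the conclusion of π.

Add a new root that cuts on η. Its other premise, Γ ⊢ η, Δ, is proved by ∀R, ∃R and =R. ∎

## 4. Lower bounds

A proof contains terms of bounded depth only. Without Subst, it can inspect only elements close to the values of its variables. We therefore run the descent argument for soundness [2] in a structure whose defects lie beyond that reach. The treatment of quantifiers resembles the asymmetric interpretations of proof theory.

### 4.1 Soundness in a window

Let π be a Subst-free proof of depth at most d. Let M interpret all symbols, with the inductive predicates not necessarily standard. Let ρ assign a natural number, its *rank*, to each true inductive fact P(ā).

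A *window* for π is a pair of sets ∅ ≠ C ⊆ D ⊆ M with the following properties.

- **(W1)** Under every valuation into C, every term of depth at most d has its value in D.
- **(W2)** If π applies Case to P, then every true fact P(ā) is the head of a production instance whose variables have values in C, whose body is true, and whose inductive body facts have smaller rank.
- **(W3)** Every production used in a right rule of π is true, as an implication, under every valuation into D.

We define when a valuation *verifies* or *refutes* a formula.

- An atom is verified if it is true and refuted if it is false.
- ¬φ is verified if φ is refuted, and refuted if φ is verified.
- φ ∧ ψ is verified if both conjuncts are, and refuted if one is. Disjunction is dual, and φ → ψ is treated as ¬φ ∨ ψ.
- ∀xφ is verified if φ is verified for all x ∈ D, and refuted if φ is refuted for some x ∈ C.
- ∃xφ is verified if φ is verified for some x ∈ C, and refuted if φ is refuted for all x ∈ D.

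Induction on formulas gives four facts. No formula is both verified and refuted, because C ⊆ D. Every quantifier-free formula is one or the other. The usual substitution lemma holds. Both notions persist when C grows and D shrinks.

A valuation *falsifies* a sequent if it verifies every antecedent formula and refutes every succedent formula.

**Lemma 5.** Let (C,D) be a window, and let a valuation α into C falsify S_v. If v is a cut, assume that α verifies or refutes the cut formula. Then some premise of v is falsified by a valuation α′ into C such that every trace pair (τ,τ′) on that edge satisfies

ρ(τ′ under α′) ≤ ρ(τ under α),

with strict inequality if the pair progresses.

*Proof.* The conclusions of Axiom and =R cannot be falsified. For weakening, the propositional rules and Cut, keep α and choose a premise according to the definitions. For =L, keep α and use that t and u have the same value.

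For ∀L and ∃R, keep α. Unless the quantifier is vacuous, the instantiating term occurs in the premise, so its value lies in D by (W1). For ∀R and ∃L, give the eigenvariable the witnessing value in C.

For a right rule, the terms substituted into the production occur in π, so their values lie in D. The head is false. By (W3) some body atom is false, and we choose its premise.

For Case, choose the production and the values of the eigenvariables by (W2).

A non-progressing trace pair denotes the same fact on both sides. A progressing pair lowers the rank by (W2). ∎

The lemma cannot be applied forever. That would give an infinite path, and a trace progressing infinitely often on it would give an infinite descent in ℕ. In particular:

**Corollary 6.** If π is pure and (C,D) is a window for π, then no valuation into C falsifies the conclusion of π.

### 4.2 Proof of Theorem 1

Apply Case to N(x) ⊢ R(x,y). The premise x = 0 ⊢ R(x,y) is proved by =L and the right rule. The other premise is treated as follows.

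| Sequent | Rule applied to it |
|---|---|
| x = sx′, N(x′) ⊢ R(x,y) | =L |
| N(x′) ⊢ R(sx′,y) | right rule |
| N(x′) ⊢ R(x′,sy) | Subst [x′/x, sy/y] |
| N(x) ⊢ R(x,y) | identified with the root |

The trace through the N-atoms progresses in every round, so this is a cut-free proof.

For the lower bound we define a structure M_K for each K ∈ ℕ. Its universe is ℕ ⊔ {c₀,c₁,…}. On ℕ the symbols 0 and s have their usual meaning, and s(c_k) = c_{k+1}. Any further function symbols have constant value 0. Interpret N as ℕ, with ρ(N(n)) = n. Give all true R-facts rank 0, where

R(a,b) is false exactly when a = n ≥ 1, b = c_k and n + k = K + 2.

Put C_j = ℕ ∪ {c₀,…,c_j}. Then

(∗) R(0,b) and R(a,sb) → R(sa,b) hold for all a ∈ M_K and b ∈ C_K.

The first part is clear. For the second, suppose that R(sa,b) is false. Then b = c_k with k ≤ K, and sa = K + 2 − k ≥ 2. Hence a = K + 1 − k ≥ 1, and R(a,c_{k+1}) is false.

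Suppose that π is a pure proof of N(x) ⊢ R(x,y) of depth d. Its antecedents contain only N-atoms and equations, so Case is applied only to N. Hence (C₀,C_d) is a window for π in M_d, using (∗) for (W3). But a valuation into C₀ with x ↦ d + 2 and y ↦ c₀ falsifies the conclusion. This contradicts Corollary 6. ∎

### 4.3 Test sequents

Let the signature be rich for Φ. Let f have positive arity, and write fy for f(y,…,y). For an ordinary atom B put B° = B. For an inductive atom B = P′(ū) put B° = A_{P′}(ū,fy).

For each production P(t̄) ← B₁,…,B_r with variables x̄, take a new variable y and form the sentence

∀x̄∀y (B₁° → (⋯ → (B_r° → A_P(t̄,y)))).

Let H be the set of these sentences. The *test sequent* T_P is

H, P(z̄) ⊢ A_P(z̄,y).

**Lemma 7.** Each T_P has a cut-free proof, computable from Φ.

*Proof.* Apply Case to P(z̄). In the premise for a given production, use the equations z̄ = t̄ to rewrite the succedent to A_P(t̄,y). Instantiate the corresponding sentence of H, retaining H, and apply →L r times.

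The branch with A_P(t̄,y) on the left is an axiom. So are the branches with an ordinary B_i on the right. Each remaining branch weakens to

H, P′(ū) ⊢ A_{P′}(ū,fy),

where P′(ū) is a body atom. This follows from T_{P′} by Subst.

Link these derivations together. Every passage from one test sequent to the next carries a progressing trace between their inductive atoms. ∎

**Lemma 8.** If T_P has a pure proof of depth d, then P = P^{d+1} in every standard structure.

*Proof.* Let M be standard, and put M′ = M ⊔ {c₀,c₁,…}. Define h: M′ → M to be the identity on M, with h(c₀) arbitrary and h(c_{k+1}) = f^M(h(c_k),…,h(c_k)).

Interpret each function symbol g in M′ by g(ā) = g^M(hā), except that f(c_k,…,c_k) = c_{k+1}. Then h commutes with all function symbols. Interpret the predicates as follows, with stages computed in M.

- For ordinary Q other than the A-predicates, Q(ā) holds iff Q^M(hā).
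- For inductive P′, P′(ā) holds iff ā lies in M and P′(ā) holds there. Its rank is its least stage.
- A_{P′}(ā,b) holds for all b ∈ M.
- A_{P′}(ā,c_k) holds iff hā lies in stage max(d + 1 − k, 0) of P′.

Put C = M ∪ {c₀} and D = M ∪ {c₀,…,c_d}. Conditions (W1) and (W2) hold by construction. In a pure proof of T_P, inductive predicates occur only as atomic formulas of antecedents. So no right rule is used, and (W3) is vacuous.

Every sentence of H is verified. If y ∈ M, its final atom is true. If y = c_k with k ≤ d, its hypotheses say that the body of the production holds at hx̄, with the inductive atoms in stage d − k. The head then lies in stage d + 1 − k, as required.

Let ā ∈ P^M, and take z̄ ↦ ā and y ↦ c₀. The antecedent of T_P is verified. By Corollary 6, A_P(ā,c₀) is true, that is, ā ∈ P^{d+1}. ∎

**Proof of Theorem 3(a).** If Subst is eliminable without cut, every T_P has a pure proof by Lemma 7. By Lemma 8, Φ is bounded. ∎

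### 4.4 Proof of Theorem 2(b)

The sequent is T_N with f = s, so it has a cut-free proof. Suppose that π is a Subst-free proof of the excluded kind, of depth at most d ≥ 1.

Call the quantified formulas ∃x̄ψ and ∀x̄ψ from which a cut formula is built its *constituents*. Let q be the total number of constituents over all cut nodes of π. A cut that has a constituent lies on no cycle, so a path visits it at most once.

Put K = 2^q·d. Use the structure M_K of §4.2, interpreting A as R was interpreted there. Then (C_l,C_r) is a window whenever l + d ≤ r. Start with l = 0 and r = K. By (∗), a valuation into C₀ with z ↦ K + 2 and y ↦ c₀ falsifies the conclusion.

Apply Lemma 5 repeatedly. On reaching a cut, first process its constituents one at a time. For a constituent ∃x̄ψ, put m = (l + r)/2.

- If some tuple from C_m makes ψ true under the current valuation, replace l by m. The constituent is now verified.
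- Otherwise replace r by m. The constituent is now refuted.

Treat ∀x̄ψ dually. These changes preserve everything already verified or refuted. Afterwards the cut formula is verified or refuted, so Lemma 5 applies.

The difference r − l is halved at most q times along the path, so it always remains at least d. Thus Lemma 5 can be applied forever, with the same ranks throughout. This is a contradiction. ∎

## 5. Elimination without cut

### 5.1 Keeping few equations

Suppose that t = u is in an antecedent. One instance of =L can retain the whole sequent and add a copy of any of its formulas, on the same side, with some occurrences of t and u exchanged. Call this a *rewriting step*. A trace may stay with the original formula or pass to the copy. In particular, a rewriting step can add u = t.

Let E be a finite set of equations. Write ≈_E for the congruence it generates on terms, with variables treated as constants. For a finite set U of terms, let E|U be the set of equations between members of U that can be added to E by finitely many rewriting steps. These equations contain only symbols of E.

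The next lemma is a form of the locality fact behind congruence closure [8].

**Lemma 9.** Let U be closed under subterms, and let a, b ∈ U. If a ≈_E b, then a ≈_{E|U} b.

*Proof.* Use induction on a, and assume that a and b are distinct. There is a chain a = a₀,…,a_n = b in which each step replaces one occurrence of one side of an equation of E by the other side.

Suppose that some step, from a_i to a_{i+1}, replaces the whole term. Then the equation a_i = a_{i+1} is in E or can be added by symmetry. Rewrite its left side back along the chain to a, and its right side forward to b. This shows that the equation a = b belongs to E|U.

Otherwise a and b have the same head symbol and congruent arguments, and the induction hypothesis applies. ∎

### 5.2 Proof of Theorem 4

Let π be the given proof. In both parts we construct finitely many *states*. Each state lies over a node v of π and has a sequent E, S_vσ.

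For each state we give a finite, nonempty, pure derivation whose open leaves are states over the premises of v. Each trace pair (τ,τ′) of π is matched by a trace between the corresponding instances of τ and τ′, which progresses if the pair does. Gluing these derivations gives a pure proof, since an infinite path projects to an infinite path of π and the trace on that path lifts.

The initial state lies over the root, with σ the identity and E empty. Let d be the depth of π. Let m bound the number of subterms in a sequent of π, let a ≥ 1 bound the arities of its function symbols, and let p ≥ 1 bound the number of eigenvariables of a premise.

**Part (a).** All formulas of π are quantifier-free. Let Sub(v) be the set of subterms of S_v. Fix a set X of m·a^d + p variables that includes those of the conclusion. We use only terms built from X and the function symbols of π. Call a term *shallow* if it has depth at most d.

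A state is a triple (v,σ,E) such that:

1. σ maps the variables of S_v to shallow terms;
2. E is a set of equations between terms of depth at most 2d;
3. the sequent E, S_vσ has at most m·a^d variables;
4. for every t ∈ Sub(v), the term tσ is ≈_E-congruent to a shallow term.

There are finitely many states, and the initial triple is one of them.

*Step 1: imitate the rule.* Axioms remain axioms. For each premise w of v we reach a sequent E′, S_wσ′ that satisfies condition 4 for w.

- For weakening, a propositional rule or a right rule, apply its σ-instance and keep σ and E. Here Sub(w) ⊆ Sub(v). For a right rule this uses that the production is structural.
- For Case, keep E and extend σ by sending the eigenvariables to distinct variables of X not in the current sequent. Condition 3 leaves enough of them. Every new subterm is built from eigenvariables and function symbols alone, so its image is shallow.
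- For =L with equation t = u, apply its σ-instance and retain the equation. Put σ′ = σ and E′ = E ∪ {tσ = uσ}. A member of Sub(w) is a subterm of t or u, or has the form r[u/x,t/y] with r[t/x,u/y] ∈ Sub(v). In the latter case the σ-images of these two terms are ≈_{E′}-congruent.
- For Subst with S_v = S_wθ, perform no inference. Put σ′ = θσ and E′ = E. If t ∈ Sub(w), then tθ ∈ Sub(v).

*Step 2: return to a state.* For each t ∈ Sub(w), choose a shallow term ν(t) ≈_{E′} tσ′. Put xσ″ = ν(x) for the variables x of S_w. Since xσ′ ≈_{E′} xσ″, rewriting steps add φσ″ for every formula φ of S_w. Traces follow the rewriting from τσ′ to τσ″.

Let U be the set of subterms of the terms tσ″ and ν(t), for t ∈ Sub(w). Add E″ = E′|U by rewriting steps, and weaken to E″, S_wσ″.

Conditions 1 and 2 hold by construction. Every remaining variable occurs in one of the at most m shallow terms ν(t), which gives condition 3. Finally, tσ″ ≈_{E′} tσ′ ≈_{E′} ν(t), so Lemma 9 gives condition 4. Hence (w,σ″,E″) is a state.

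**Part (b).** This extends the argument for atomic substitutions in [3]. For each non-atomic Subst node, take the largest depth of a substituted term, and let e be the sum of these depths. Fix a set X of m·a^e + p variables that includes the free variables of the conclusion.

The states are the pairs (v,σ), with E empty, that are reachable from the initial state by the following moves.

- At Subst with S_v = S_wθ, pass to (w,θσ) by a trivial weakening.
- At any other rule, apply its σ-instance. Send eigenvariables to distinct members of X not free in S_vσ, and any other new variables to arbitrary members of X.

Always restrict σ to the free variables of the current node. The depth of the values of σ increases only at non-atomic Subst nodes, and each of these is visited at most once on a path. So this depth is at most e. Therefore S_vσ has at most m·a^e free variables, eigenvariables are always available, and there are finitely many states. ∎

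## 6. Linear Datalog definitions

Let Φ be bounded and linear Datalog. We show that every valid sequent has a pure proof. The main step is to unfold an inductive atom while remembering only a bounded amount of information.

Call an atom *flat* if it is an equation or has a predicate of Φ, and its arguments are variables or constants of Φ. A *basic* atom is a flat atom that is not inductive.

Expand the finitely many stages of Φ. This gives a number b such that every flat inductive atom is equivalent to a disjunction of at most b formulas ∃v̄F. Here each F is a conjunction of at most b basic atoms. We also take b to bound the number of arguments of a flat atom. Put L = 2b³ + b.

**Lemma 10.** Let E be a finite set of basic atoms, and let B be a flat inductive atom with E, B ⊨ P(z̄). Then rewriting steps and weakening lead from E to a set E′ of basic atoms such that E′, B ⊨ P(z̄) and E′ ∪ {B} has at most L variables.

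*Proof.* Let ∃v̄F be a disjunct of B, with v̄ fresh. Form the structure whose elements are the variables and the constants of Φ, modulo the equations of E ∪ F. An ordinary atom holds in it iff it agrees, modulo these equations, with an atom of E ∪ F. Interpret other function symbols arbitrarily and the inductive predicates in the standard way.

Both E and B hold in this structure, so P(z̄) holds. Choose a true disjunct of P(z̄) and substitute witnesses for its quantified variables. This gives a true set G_F of at most b basic atoms with G_F ⊨ P(z̄). For each ordinary atom of G_F, choose an atom of E ∪ F with which it agrees.

Do this for every F, and let E₀ consist of the chosen atoms that lie in E. Let U consist of the constants of Φ and the variables of B, of E₀ and of all the G_F. It contains at most L variables. Let E₁ be the set of equations in E, and put

E′ = E₀ ∪ (E₁|U).

Fix F. We claim that two members of U ∪ v̄ that are identified by the equations of E ∪ F are also identified by those of E′ ∪ F. Take a chain of equations joining them, and consider a maximal block of equations from E in it. Each endpoint of the block is an endpoint of the chain or occurs in F, so it lies in U ∪ v̄. It also occurs in E, so it is not in v̄. Thus both endpoints lie in U, and Lemma 9 replaces the block by equations of E′. This proves the claim.

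By the claim and the choice of E₀, we have E′, F ⊨ G_F, and so E′, F ⊨ P(z̄). This holds for every F, and v̄ does not occur in E′ or z̄. Hence E′, B ⊨ P(z̄). ∎

**Lemma 11.** Let P(t̄) ∈ Γ, where the terms t̄ are arbitrary. There is a finite pure derivation graph for Γ ⊢ Δ with the following properties.

- Every infinite path satisfies the trace condition.
- Every open leaf has the form Γ, E ⊢ Δ, where E is a set of non-inductive atoms and E ⊨ P(t̄).

*Proof.* First treat the sequent P(z̄) ⊢ with empty succedent. Let p bound the number of variables in a production, and fix a set X of L + p variables disjoint from z̄.

A state is a pair (E,B) satisfying the hypothesis of Lemma 10, whose variables lie in X ∪ z̄, with at most L of them in X. There are finitely many states, and (∅,P(z̄)) is one.

At a state, apply Case to B without retaining B, using eigenvariables from X. Each resulting antecedent entails E and B, and hence P(z̄). By linearity it contains at most one inductive atom. If it contains none, leave it open. Otherwise Lemma 10 leads to a state and leaves the inductive atom unchanged. On an infinite path, the successive inductive atoms form a trace that progresses at every Case.

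Now rename X away from Γ and Δ, substitute t̄ for z̄ throughout, and add Γ and Δ to every sequent. No member of z̄ is used as an eigenvariable, so all inferences and traces are preserved. ∎

**Proof of Theorem 3(b).** The implication 1 ⇒ 2 is part (a), and 3 ⇒ 1 follows from soundness. For 2 ⇒ 3 we use a Schütte-style search tree as in [2], with Lemma 11 in place of Case.

Let a valid sequent be given, and restrict attention to the symbols occurring in it and in Φ. Fix a schedule in which each of the following countably many tasks occurs infinitely often:

- apply the logical rule for a given formula on a given side, with a given term for ∀L and ∃R;
- perform a given rewriting step;
- apply the right rule for a given production instance;
- apply Lemma 11 to a given inductive atom of the antecedent.

Build a tree by following the schedule. Retain all formulas, skip inapplicable tasks, and stop at instances of Axiom and =R. An application of Lemma 11 counts as one step, whose premises are its open leaves. The tree is finitely branching.

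If the tree is finite, it yields a pure proof. Indeed, every infinite path eventually stays inside one of the graphs from Lemma 11.

Otherwise there is an infinite branch. Let Γ* and Δ* be the unions of its antecedents and of its succedents. They are disjoint. Let ≈ be the congruence generated by the equations of Γ*. The atoms of each of Γ* and Δ* are closed under replacing arguments by congruent terms.

Consider the standard structure on terms modulo ≈ in which an ordinary atom is true iff it lies in Γ*. Give each variable its own class as value.

*Atoms of Γ\* are true.* This is immediate for equations and ordinary atoms. For an inductive atom, Lemma 11 has placed in Γ* a set of non-inductive atoms that entails it.

*Atoms of Δ\* are false.* For ordinary atoms this follows from disjointness. A true equation t = u in Δ* would put u = u in Δ* and close the branch. Suppose that Δ* contains a true inductive atom, and choose one of least stage n + 1. It is congruent to the head of a production instance whose body is true, with its inductive atoms in stage n. That head lies in Δ*, so the corresponding right rule is applied on the branch. The branch continues, so some body atom lies in Δ*. This contradicts either the case of ordinary atoms or the minimality of the stage.

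The usual induction on formulas now makes all of Γ* true and all of Δ* false. This contradicts validity. ∎

**Proof of Theorem 3(c).** It is undecidable whether a linear Datalog program is bounded [6], even if it has a single inductive predicate [7]. Boundedness over finite structures and over all structures coincide here. A fact that first appears at stage n also first appears at stage n in the finite substructure containing its derivation and the constants.

Given Φ, add a unary function symbol and the predicates A_P to its signature. Part (b) then reduces boundedness to eliminability.

Suppose that there were a computable size bound as in the statement. Apply it to the proofs of Lemma 7. By part (b) and Lemma 8, we could compute from Φ a number n such that, if Φ is bounded, then Pⁿ⁺¹ ⊆ Pⁿ for all P in all structures. Conversely, these inclusions imply boundedness.

The inclusions are decidable: write Pⁿ⁺¹ as a finite disjunction of existentially quantified conjunctions of basic atoms, and evaluate Pⁿ in the finite structure presented by each conjunction. So boundedness would be decidable, a contradiction. ∎

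Theorem 3 settles all unbounded definitions and all linear Datalog definitions over rich signatures. I do not claim a classification of the remaining bounded definitions.
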